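\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Non-Hermitian beta ensembles and Chebyshev polynomials with random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the complex tridiagonal random matrices which were introduced as non-Hermitian $\beta$-ensembles by
Mezzadri and Taylor (2025) and by Akemann, Mezzadri, P\"a{\ss}ler and Taylor (2025). Their limiting spectrum has been
described only at zero temperature or by simulation. For every fixed $\beta>0$ we prove that the empirical eigenvalue
distribution converges almost surely. The limit is an integral of root distributions of Chebyshev polynomials with
random phases. It does not depend on $\beta$, and it differs from the logarithmic law proposed in the literature.
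We also prove that near every non-zero interior point of the support the rescaled eigenvalues converge to a planar
Poisson process, which confirms a numerical observation of Akemann et al.
\end{abstract}

\section{Introduction}

The tridiagonal matrices of Dumitriu and Edelman (2002) realize a Coulomb gas on the real line at any inverse
temperature $\beta>0$, and much of the theory of $\beta$-ensembles rests on them. Counterparts with complex
eigenvalues have been constructed only recently [see Mezzadri and Taylor (2025) and Akemann, Mezzadri, P\"a{\ss}ler
and Taylor (2025)]. They have the form
\begin{equation}\label{1.1}
T_n=\begin{pmatrix}
d_1&b_1\\ c_1&d_2&b_2\\ &\ddots&\ddots&\ddots\\ &&c_{n-2}&d_{n-1}&b_{n-1}\\ &&&c_{n-1}&d_n
\end{pmatrix},
\end{equation}
where the $d_j$ and $b_j$ are independent. The $d_j$ are centered, rotation invariant complex normal variables with a
fixed variance. The law of $b_j$ is rotation invariant and $|b_j|^2\sim\chi^2_{2\kappa j}$, where $\kappa>0$ is a
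constant multiple of $\beta$. In the \emph{general ensemble} the $c_j$ are independent copies of the $b_j$, in the
\emph{symmetric ensemble} $c_j=b_j$, and in the \emph{Mezzadri--Taylor ensemble} $c_j=1$. The joint density of the
eigenvalues contains the factor $\prod_{i<j}|\lambda_i-\lambda_j|^\beta$, but also an integral over the eigenvectors,
so that the theory of Coulomb gases does not apply.

The eigenvalues depend only on the diagonal entries and on the products of opposite off-diagonal entries. Put
$\alpha=1$ for the first two ensembles and $\alpha=1/2$ for the third. For the matrix
$J_n=(2\kappa n)^{-\alpha/2}T_n$ these quantities are
\begin{equation}\label{1.2}
a_j=\tau n^{-\alpha/2}N_j,\qquad
w_j=e^{i\theta_j}\prod_{d=1}^p\Bigl(\frac{\Gamma_{j,d}}{\kappa n}\Bigr)^{\alpha/p},
\end{equation}
respectively. Here $\tau>0$ is a constant, $N_j$ is standard complex normal, $\theta_j$ is uniform on $[0,2\pi)$,
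$\Gamma_{j,d}$ has a Gamma distribution with shape $\kappa j$, and all these variables are independent. We have $p=2$
for the general ensemble and $p=1$ otherwise. By the \emph{zero temperature model} we mean the limit $\beta\to\infty$,
in which $a_j=0$ and $w_j=e^{i\theta_j}(j/n)^\alpha$.

Two basic questions about these matrices have remained open. The first is the limit of the eigenvalue distribution for
fixed $\beta$. Akemann et al.\ (2025) pass to zero temperature and, from the variances of the coefficients of the
characteristic polynomial, derive for $\alpha=1$ a density of the form $c_1-c_2\log|z|$ on a disc. The second question
concerns the local statistics. For the general and the symmetric ensemble, simulations of the spacings agree with a
planar Poisson process whatever the value of $\beta$ [see Akemann et al.\ (2025) and P\"a{\ss}ler (2026)].

In the present paper we answer both questions for all three ensembles and all $\beta>0$. The eigenvalue distribution
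converges almost surely to a law with a density $f$, which is determined by a scalar fixed point equation. The same law
appears at zero temperature, and it is not the logarithmic one. Near each point $z_0$ with $0<|z_0|<2$ the
eigenvalues, magnified by $\sqrt n$, converge to a Poisson process with intensity $f(z_0)$. The local statistics at
the origin, at the edge and at zero temperature are not treated.

Our approach is taken from Dette and Reuther (2010), who extended the method of Kuijlaars and Van Assche (1999) to
block versions of the Hermitian $\beta$-ensemble. They regard the eigenvalues as roots of polynomials with slowly
varying recurrence coefficients, freeze the coefficients in the ratio of consecutive polynomials, and obtain the limit
as an integral of Chebyshev densities. In (\ref{1.2}) only the moduli can be frozen. The Chebyshev polynomials are
therefore replaced by the characteristic polynomials of the random phase model of Feinberg and Zee (1999), and the
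ratios converge only in distribution. For stationary coefficients the global behaviour of such matrices is described
by a Thouless formula [see Goldsheid and Khoruzhenko (2005)]. Poisson statistics go back to Molchanov (1981) and Minami
(1996) in the Hermitian case, and we follow their plan of cutting the matrix into independent pieces. Han (2026)
obtained Poisson statistics for non-Hermitian Gaussian block band matrices. The difficulty in (\ref{1.2}) is that all
randomness except that of the phases disappears as $n\to\infty$, so that estimates based on the planar density of the
entries lose a power of $n$. We replace them by an average over the slow variable and a bound for the length of a
lemniscate.

In Section 2 we determine the root distribution of polynomials with random phases and slowly varying moduli. Section 3
contains the global and the local limit theorem for the matrices $J_n$. In Section 4 we discuss the three ensembles,
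disprove the logarithmic law and compute the behaviour of $f$ at the origin.

\section{Polynomials with random recurrence coefficients}

Coefficients $a_1,\dots,a_n,w_1,\dots,w_{n-1}$ are called \emph{isotropic} if they are independent, each of them has
a rotation invariant law, and $w_j\ne0$ almost surely. We write $\theta_j=\arg w_j$ and consider the polynomials
\begin{equation}\label{2.1}
P_j(z)=(z-a_j)P_{j-1}(z)-w_{j-1}P_{j-2}(z),\qquad P_0=1,\quad P_{-1}=0.
\end{equation}
Thus $P_n$ is the characteristic polynomial of any tridiagonal matrix with diagonal $a_j$ and off-diagonal products
$w_j$. Let $\mu_n$ be the empirical distribution of its roots. For an interval $I$ of integers, $P_I$ denotes the
characteristic polynomial of the corresponding principal submatrix, with $P_\emptyset=1$. We put
$I_{<j}=\{k\in I: k<j\}$, and use $I_{\le j}$ and $I_{>j}$ similarly. Expansion of the determinant gives
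\begin{equation}\label{2.2}
P_I=P_{I_{\le j}}P_{I_{>j}}-w_jP_{I_{<j}}P_{I_{>j+1}}\qquad(j,j+1\in I)
\end{equation}
and, for $j\in I$,
\begin{equation}\label{2.3}
G^I_j:=\frac{P_{I_{<j}}P_{I_{>j}}}{P_I}=\frac1{z-a_j-X^I_j-Y^I_j},\qquad \frac{P_I'}{P_I}=\sum_{j\in I}G_j^I .
\end{equation}
Here $X^I_j=w_{j-1}G^{I_{<j}}_{j-1}$ and $Y^I_j=w_jG^{I_{>j}}_{j+1}$, and a term is zero if its interval is empty. For
fixed $z\neq0$ the variables $a_j,X_j^I,Y_j^I$ are independent and rotation invariant. The ratios $R_j=P_{j-1}/P_j$
satisfy
\begin{equation}\label{2.4}
R_j=\frac1{z-a_j-w_{j-1}R_{j-1}},
\end{equation}
which we regard as a recursion on the Riemann sphere.

Some elementary facts will be used throughout. Multiplying all $a_j$ by $t\in\C$ and all $w_j$ by $t^2$ multiplies the
roots by $t$. In particular the set of roots is rotation invariant in law. By Gerschgorin's theorem for the symmetric
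matrix with off-diagonal entries $\sqrt{w_j}$, all roots satisfy
\begin{equation}\label{2.5}
|\lambda|\le\max_j|a_j|+2\max_j|w_j|^{1/2}.
\end{equation}
If $\theta$ is uniform, $A,B\in\C$ and $M=\max(|A|,|B|)>0$, then
\begin{equation}\label{2.6}
\E\log|A-e^{i\theta}B|=\log M,\qquad \PP(|A-e^{i\theta}B|\le\eps M)\le\eps .
\end{equation}
Hence every rotation invariant $W$ satisfies, for $z\ne0$,
\begin{equation}\label{2.7}
\PP(|z-W|\le\eps|z|)\le\eps,\qquad\mbox{and so}\qquad \PP(|G_j^I(z)|\ge x)\le\frac1{x|z|}.
\end{equation}

The polynomials with frozen moduli are defined by
$$
U_{k+1}(z)=zU_k(z)-e^{i\theta_k}U_{k-1}(z),\qquad U_0=1,\quad U_{-1}=0,
$$
with independent uniform $\theta_k$. For $\theta_k\equiv0$ they are the Chebyshev polynomials of the second kind on
$[-2,2]$. Let $\nu_k$ be the expected empirical distribution of the roots of $U_k$. For $r>0$ consider the
distributional equation
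\begin{equation}\label{2.8}
X\stackrel{d}{=}\frac{e^{i\theta}}{r-X},\qquad\theta\mbox{ uniform and independent of }X,
\end{equation}
and put
\begin{equation}\label{2.9}
F(r)=\PP(|X+Y|<r),
\end{equation}
where $X$ and $Y$ are independent solutions of (\ref{2.8}).

\bigskip

{\bf Theorem 2.1.} {\it (a) For every $r>0$ exactly one law on the Riemann sphere solves (\ref{2.8}), and it gives no
mass to $0$ and $\infty$. The function $F$ is continuous, and $\nu_k$ converges weakly to the rotation invariant
probability measure $\nu$ with $\nu(|\zeta|<r)=F(r)$. Moreover, $F(r)<1$ if and only if $r<2$, and
\begin{equation}\label{2.10}
\int\log|\zeta|\,\nu(d\zeta)=0 .
\end{equation}
(b) For each $n$ let $a_{j,n},w_{j,n}$ be isotropic coefficients. Assume that there is a continuous function
$t:(0,1)\to(0,\infty)$ such that $a_{j,n}\to0$ and $|w_{j,n}|\to t(s)^2$ in probability whenever $j/n\to s\in(0,1)$.
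Then $\E\mu_n$ converges weakly to the rotation invariant probability measure $\mu$ given by
\begin{equation}\label{2.11}
\mu(|z|<r)=\int_0^1F\Bigl(\frac r{t(s)}\Bigr)ds .
\end{equation}}

{\bf Proof.} We need the following lemma, which is established after the main argument. It is a version of the theorem
of Furstenberg (1963) which tolerates small perturbations. We denote the chordal distance by
$d(x,y)=|x-y|(1+|x|^2)^{-1/2}(1+|y|^2)^{-1/2}$.

\bigskip

{\bf Lemma A.1.} {\it For every compact set $\mathcal K\subset\C\setminus\{0\}$ there are $\delta,c,C>0$ with the
following property. Let $z\in\mathcal K$, let the $a_j$ and $|w_j|$ be non-random with $|a_j|\le\delta$ and
$\bigl||w_j|-1\bigr|\le\delta$, and let the $\theta_j$ be independent and uniform. Then any two solutions of
(\ref{2.4}) with non-random initial values $R_0,R_0'$ satisfy
$$\PP\bigl(d(R_\ell,R'_\ell)>e^{-c\ell}\bigr)\le Ce^{-c\ell}\qquad(\ell\ge1).$$}

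Consider the Markov chain $R\mapsto1/(r-e^{i\theta}R)$. It has a stationary law $\pi_r$, because the sphere is compact.
By the lemma $\pi_r$ is unique, and the chain converges to it in distribution, uniformly in the initial value and
locally uniformly in $r>0$. Hence $\pi_r$ is weakly continuous in $r$. The relations $X=e^{i\theta}R$ and $R=1/(r-X)$
identify stationary laws with solutions of (\ref{2.8}), which proves existence and uniqueness. Since $X$ is rotation
invariant, we have $\PP(X=0)=\PP(X=\infty)=\PP(X=r)=0$. Conditioning on $|X|$ and $|Y|$ shows that
$\PP(|X+Y|=r)=0$. Therefore $F$ is continuous.

Now let the coefficients be as in (b). The roots depend continuously on the coefficients. We may thus add to the
$a_{j,n}$ independent complex normal variables with so small a variance that neither the assumptions nor the weak limit
points of $\E\mu_n$ are affected. Then $a_{j,n}$ has a bounded density, and for fixed $n$ the expectation
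$\E|G_j^I(z)|$ is bounded in $z$. Put $I=[1,n]$ and $W_j=a_j+X_j^I(r)+Y_j^I(r)$. The argument principle, Fubini's
theorem, rotation invariance and (\ref{2.3}) give
\begin{equation}\label{2.12}
\E\mu_n(|z|<r)=\frac1n\E\frac{rP_n'(r)}{P_n(r)}=\frac1n\sum_{j=1}^n\E\frac r{r-W_j}
=\int_0^1\PP\bigl(|W_{\lceil sn\rceil}|<r\bigr)ds .
\end{equation}
In the last step we used that the mean of $r/(r-W)$ over the argument of $W$ is $1$ for $|W|<r$ and $0$ for $|W|>r$.

Fix $s$, and put $j=\lceil sn\rceil$ and $t=t(s)$. The sequence $tR_k$ solves (\ref{2.4}) with $r/t$, $a_k/t$ and
$w_k/t^2$ in place of $z$, $a_k$ and $w_k$. For fixed $\ell$ the coefficients of the $\ell$ steps leading to $R_{j-1}$
converge in distribution to those of the frozen chain. By Lemma A.1, applied conditionally, starting these $\ell$ steps
from $0$ changes $tR_{j-1}$ by at most $e^{-c\ell}$ in the metric $d$, except with probability $Ce^{-c\ell}+o(1)$.
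Letting $n\to\infty$ and then $\ell\to\infty$ we find that $tR_{j-1}$ converges in distribution to $\pi_{r/t}$. Hence
$X_j^I/t$ converges to the solution of (\ref{2.8}) with parameter $r/t$. The same holds for the independent variable
$Y_j^I/t$, by reversing the order of the indices. Thus $\PP(|W_j|<r)\to F(r/t)$, and (\ref{2.12}) converges to the
right hand side of (\ref{2.11}).

We apply this first to the polynomials $U_k$, whose roots lie in $|\zeta|\le2$. It follows that $\nu_k$ converges to a
rotation invariant probability measure $\nu$ with radial distribution function $F$, and that $F(r)=1$ for $r\ge2$.
Then (\ref{2.11}) defines a probability measure, and (b) follows because $\E\mu_n$ is rotation invariant.

Next let $r<2$, and let $M$ be the essential supremum of $|X|$. If $M<r$, then the point $M$ belongs to the support of
$X$, and (\ref{2.8}) yields $1/(r-M)\le M$. This is impossible for $r<2$. Hence $M\ge r$. With positive probability
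$|X|$ and $|Y|$ exceed $3r/4$ and have nearly the same argument, so that $F(r)<1$. Finally, by (\ref{2.6}),
\begin{equation}\label{2.13}
\gamma(r):=\int\log\max(r,|\zeta|)\,\nu(d\zeta)=\lim_{k\to\infty}\frac1k\E\log|U_k(r)| .
\end{equation}
Induction gives $|U_k(r)|\le(1+r)^k$. For even $k$ we have $|U_k(0)|=1$, that is $\int\log|\zeta|\,d\nu_k=0$. Therefore
$0\le\gamma(r)\le\log(1+r)$, and (\ref{2.10}) follows as $r\to0$. \hfill$\Box$

\bigskip

{\bf Proof of Lemma A.1.} If we write $R=u_2/u_1$ with $u\in\C^2\setminus\{0\}$, then (\ref{2.4}) is the action of
$$M_j=\begin{pmatrix}z-a_j&-w_{j-1}\\1&0\end{pmatrix},\qquad\det M_j=w_{j-1}.$$
Assume first that $\delta=0$. Let $\|u\|=1$, $\xi=|u_1|^2$ and $x=|z|^2\xi$. After a shift of the uniform angle we have
$\|M_1u\|^2=1+x-2\sqrt{x(1-\xi)}\cos\theta$, and so
\begin{equation}\label{2.14}
\E\log\|M_1u\|=\frac12\log\frac{1+x+\sqrt{(1-x)^2+4x\xi}}2 .
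\end{equation}
This is non-negative, and positive if $u_1\neq0$. If $u_1=0$, then the first coordinate of $M_1u$ is non-zero. Hence
$\E\log\|M_2M_1u\|>0$ for all unit vectors $u$ and all $z\in\mathcal K$. By continuity and compactness there are
$c_0>0$ and $0<\delta<\min(c_0,1/2)$ such that this expectation is at least $3c_0$ for all admissible coefficients. The
matrices $M_j^{\pm1}$ are uniformly bounded. Azuma's inequality, applied to the increments over pairs of steps, shows
that $\|M_\ell\cdots M_1u\|\ge e^{c_0\ell}$ except with probability $Ce^{-c\ell}$. We use this for the unit vectors
representing $R_0$ and $R_0'$. Since $d(u_2/u_1,u'_2/u'_1)=|\det(u,u')|/(\|u\|\|u'\|)$, we obtain
$d(R_\ell,R_\ell')\le(1+\delta)^\ell e^{-2c_0\ell}\le e^{-c_0\ell}$ outside the two exceptional events. \hfill$\Box$

\section{Global and local asymptotics for the eigenvalues of non-Hermitian beta ensembles}

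From now on the coefficients are given by (\ref{1.2}), with fixed $\alpha,\kappa,\tau>0$ and $p\in\{1,2\}$. The roots
$\lambda_1,\dots,\lambda_n$ of $P_n$ are the eigenvalues of $J_n$. Constants $c,C>0$ do not depend on $n$ and may
change from line to line. We write $dA$ for planar Lebesgue measure and recall that
\begin{equation}\label{3.1}
\sum_{\lambda:\,P(\lambda)=0}\psi(\lambda)=\frac1{2\pi}\int\Delta\psi\,\log|P|\,dA
\end{equation}
for every non-zero polynomial $P$ and every $\psi\in C_c^2(\C)$, where roots are counted with multiplicity.

\bigskip

{\bf Theorem 3.1.} {\it The empirical distribution $\mu_n$ of the eigenvalues of $J_n$ converges weakly, almost surely,
to the law of $S^{\alpha/2}\zeta$, where $S$ is uniform on $(0,1)$ and independent of $\zeta\sim\nu$. This law has the
density
\begin{equation}\label{3.2}
f(z)=\frac{|z|^{2/\alpha-2}}{\pi\alpha}\int_{|z|}^\infty x^{-2/\alpha}\,dF(x),
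\end{equation}
with $F$ defined by (\ref{2.9}). On $\C\setminus\{0\}$ the function $f$ is continuous, and it is positive if and only
if $|z|<2$. The same assertions hold for the zero temperature model.}

\bigskip

{\bf Proof.} Theorem 2.1 applies with $t(s)=s^{\alpha/2}$ and gives the convergence of $\E\mu_n$. Given $\zeta$, we
have $\PP(S^{\alpha/2}|\zeta|\le r)=(r/|\zeta|)^{2/\alpha}$ for $r<|\zeta|$. This yields (\ref{3.2}), and the
properties of $f$ follow from those of $F$.

It remains to control the fluctuations. Let $z$ vary in a compact subset of $\C\setminus\{0\}$. We have
$\log|P_n|=-\sum_j\log|R_j|$ and $1/|R_j|\le|z|+|a_j|+|w_{j-1}R_{j-1}|$. By (\ref{2.7}) the terms of the sum have bounded
fourth moments. The same argument applies to any interval $I\subset[1,n]$, and so
\begin{equation}\label{3.3}
\bigl\|\log|P_I(z)|\bigr\|_{L^4}\le C|I| .
\end{equation}
Let $\omega$ be one of the non-zero coefficients. Put $\omega_*=\tau n^{-\alpha/2}$ if $\omega=a_j$, and
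$\omega_*=(j/n)^\alpha$ if $\omega=w_j$. Then $\|\log(|\omega|/\omega_*)\|_{L^4}\le C$. We can write $P_n(z)=A-\omega B$
with $A,B$ independent of $\omega$, and (\ref{2.6}) gives
$$\bigl\|\log|P_n(z)|-\log\max(|A|,\omega_*|B|)\bigr\|_{L^4}\le C .$$
Thus the martingale which reveals the coefficients one at a time has increments bounded in $L^4$. By Burkholder's
inequality the fourth central moment of $\log|P_n(z)|$ is $O(n^2)$. For $\psi\in C_c^2(\C\setminus\{0\})$ it follows from
(\ref{3.1}) and Minkowski's inequality that the fourth central moment of $\int\psi\,d\mu_n$ is $O(n^{-2})$. We apply the
Borel--Cantelli lemma to a countable dense family of such functions. As the limit is a probability measure without an
atom at $0$, the assertion follows. \hfill$\Box$

\bigskip

{\bf Theorem 3.2.} {\it Let $0<|z_0|<2$. Then the point process
$$\sum_{j=1}^n\delta_{\sqrt n(\lambda_j-z_0)}$$
of the rescaled eigenvalues of $J_n$ converges in distribution, with respect to the vague topology, to the Poisson
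process on $\C$ with intensity measure $f(z_0)\,dA$.}

\bigskip

{\bf Proof.} Multiple points will be excluded by the following estimate, whose proof is given at the end of the section.

\bigskip

{\bf Lemma A.2.} {\it Let $0<r_1\le1$, and consider isotropic coefficients on $[1,L]$ with $|a_j|\le r_1/4$ and
$|w_j|\le2$. For every $\eps>0$, the probability that two of the $L$ roots of $P_{[1,L]}$ satisfy $|\lambda|\ge r_1$ and
$|\lambda-\lambda'|\le\eps$ is at most $CL^4\eps^{1/5}$, where $C$ depends only on $r_1$.}

\bigskip

Put $r_0=|z_0|$. Let $\varphi\ge0$ be a smooth function with support in $|z|<b$, and define
$$\varphi_n(z)=\varphi(\sqrt n(z-z_0)),\qquad D=\{z:|z-z_0|<bn^{-1/2}\}.$$
For an interval $I$ let $\Xi_I=\Xi_I(\varphi)$ be the sum of $\varphi_n$ over the roots of $P_I$, and let $\mathcal N_I$
be the number of roots in $D$. By the Laplace functional criterion it is enough to prove
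\begin{equation}\label{3.4}
\E\exp(-\Xi_{[1,n]})\longrightarrow\exp\Bigl(-f(z_0)\int(1-e^{-\varphi})\,dA\Bigr).
\end{equation}
A quantity is called \emph{negligible} if it is smaller than every negative power of $n$ for large $n$. Choose $s_0>0$
with $(2s_0)^{\alpha/2}<r_0/4$, and put
$$\ell=\lceil\log^2n\rceil,\quad L=\ell^5,\quad m_k=n-kL,\quad I_k=(m_k,m_k+L],\quad t_m=(m/n)^{\alpha/2}.$$
With $K=\lfloor(1-s_0)n/L\rfloor$, the intervals $I_1,\dots,I_K$ and $[1,m_K]$ form a partition of $[1,n]$. By
(\ref{2.5}) and the tail bounds for Gamma and normal variables, $\mathcal N_{[1,m_K]}=0$ with probability tending to one.
It is convenient to define the coefficients by (\ref{1.2}) for $j>n$ as well.

\medskip

{\it Step 1: factorization.} We compare $P_n$ with a product of short determinants, in the spirit of the avalanche
principle of Goldstein and Schlag (2001). For $1\le k\le K$ let $V_k^-=(m_k-\ell,m_k]$, $V_k^+=(m_k,m_k+\ell]$ and
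$V_k=V_k^-\cup V_k^+$. For fixed $z\in D$ define
$$\rho_k=\frac{P_{[1,m_k+L]}}{P_{[1,m_k]}P_{I_k}},\qquad\tilde\rho_k=\frac{P_{V_k}}{P_{V_k^-}P_{V_k^+}},$$
so that $P_n=P_{[1,m_K]}\prod_{k=1}^KP_{I_k}\rho_k$. Write $m=m_k$. By (\ref{2.2}),
$$\rho_k=1-w_mR^-R^+,\qquad R^-=G^{[1,m]}_m,\quad R^+=G^{I_k}_{m+1},$$
and $\tilde\rho_k=1-w_m\tilde R^-\tilde R^+$, where $\tilde R^\pm$ are formed in the same way from $V_k^\pm$.

The variables $R^-$ and $\tilde R^-$ result from the same $\ell$ steps of (\ref{2.4}), with initial values independent
of these steps. The same is true of $R^+$ and $\tilde R^+$, with the indices reversed. After rescaling by
$t_m\in[s_0^{\alpha/2},1]$, the coefficients involved satisfy the assumptions of Lemma A.1 outside an event of
negligible probability. Hence $d(R^\pm,\tilde R^\pm)\le Ce^{-c\ell}$ outside such an event. By (\ref{2.7}) and
(\ref{2.6}), with probability $1-O(n^{-10})$ all four ratios are bounded by $n^{10}$ and $|\tilde\rho_k|\ge n^{-10}$.
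Therefore $\bigl|\log|\rho_k/\tilde\rho_k|\bigr|\le n^{-10}$ with probability $1-O(n^{-10})$. With (\ref{3.3}) and the
Cauchy--Schwarz inequality we get
$$\E\bigl|\log|\rho_k/\tilde\rho_k|\bigr|=O(n^{-4}),$$
uniformly in $k$ and $z\in D$. Since $\int|\Delta\varphi_n|\,dA$ does not depend on $n$, formula (\ref{3.1}) yields
\begin{equation}\label{3.5}
\E\Bigl|\Xi_{[1,n]}-\Xi_{[1,m_K]}-\sum_{k=1}^K\Xi_{I_k}-\sum_{k=1}^K\bigl(\Xi_{V_k}-\Xi_{V_k^-}-\Xi_{V_k^+}\bigr)\Bigr|
\longrightarrow0 .
\end{equation}

{\it Step 2: averaging over the position.} Let $h\le L$ and $s_0n/2\le m\le2n$. The \emph{normalized block} on
$(m,m+h]$ has the coefficients $a_j/t_m$ and $w_j/t_m^2$, and its roots are those of $P_{(m,m+h]}$ divided by $t_m$. It
is a fixed function of the uniform phases and of the variables
$$\hat a_j=\tau m^{-\alpha/2}N_{m+j},\qquad y_{j,d}=\frac{\Gamma_{m+j,d}}{\kappa m}.$$
Their densities are proportional to $\exp(-m^\alpha|\hat a|^2/\tau^2)$ and $y^{\kappa(m+j)-1}e^{-\kappa my}$,
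respectively. Let $\PP_m$ be the joint law of all these variables. For two positions $m,m'$ in the above range,
$d\PP_{m'}/d\PP_m=e^\Lambda/Z$ with a constant $Z$ and
$$\Lambda=\kappa(m'-m)\sum_{j,d}(\log y_{j,d}-y_{j,d}+1)-\tau^{-2}(m'^\alpha-m^\alpha)\sum_j|\hat a_j|^2 .$$
Let $\Omega$ be the event that $|y_{j,d}-1|\le n^{-1/2}\log n$ and $|\hat a_j|\le n^{-\alpha/2}\log n$ for all $j,d$. Its
complement has negligible probability under both laws. On $\Omega$ we have $|\Lambda|\le Ch\ell|m-m'|/n$. If
$|m-m'|\le2n/(h\ell^2)$, this is $O(1/\ell)$, and integration over $\Omega$ shows that $Z=1+o(1)$. For such $m,m'$ and
every function $0\le\Psi\le n$ of the normalized block we conclude that
\begin{equation}\label{3.6}
\E_{m'}\Psi=(1+o(1))\,\E_m\Psi+\mbox{negligible},
\end{equation}
where both error terms are uniform.

Let $\mathcal E$ be a rotation invariant event for the normalized block, and let $m$ run through an arithmetic
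progression with step $L$ in $[s_0n/2,2n]$. Averaging over rotations gives
\begin{equation}\label{3.7}
\E\bigl[1_{\mathcal E}\mathcal N_{(m,m+h]}\bigr]\le Cn^{-1/2}\,
\E_m\Bigl[1_{\mathcal E}\,\#\bigl\{\mbox{roots }\zeta:\bigl|t_m|\zeta|-r_0\bigr|\le bn^{-1/2}\bigr\}\Bigr].
\end{equation}
Divide the progression into $O(h\ell^2)$ groups of diameter at most $n/(h\ell^2)$. Within a group, (\ref{3.6}) allows us
to use the same law for all $m$. A given $\zeta$ satisfies the condition in (\ref{3.7}) for at most $C\sqrt n/L$ members
of the progression, and there are $h$ roots. Consequently,
\begin{equation}\label{3.8}
\sum_m\E\bigl[1_{\mathcal E}\mathcal N_{(m,m+h]}\bigr]\le C\,\frac{h^2\ell^2}L\max_m\PP_m(\mathcal E)+\mbox{negligible}.
\end{equation}

Taking $h\in\{\ell,2\ell\}$ and the certain event, we see that the last sum in (\ref{3.5}) has $L^1$ norm $O(1/\ell)$.
Next take $h=L$, and let $\mathcal E$ be the event that the normalized block has two roots with $|\zeta|\ge r_0/2$ and
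$|\zeta-\zeta'|\le n^{-1/3}$. For large $n$ it occurs on $I_k$ whenever $\mathcal N_{I_k}\ge2$. Conditionally on $\Omega$
the coefficients are isotropic and satisfy the bounds of Lemma A.2 with $r_1=r_0/2$. Hence
$\PP_m(\mathcal E)=O(L^4n^{-1/15})$, and (\ref{3.8}) gives
\begin{equation}\label{3.9}
\sum_{k=1}^K\E\bigl[\mathcal N_{I_k}1\{\mathcal N_{I_k}\ge2\}\bigr]\longrightarrow0 .
\end{equation}

{\it Step 3: the intensity.} We show that
\begin{equation}\label{3.10}
\sum_{k=1}^K\E\,\Xi_{I_k}(\varphi)\longrightarrow f(z_0)\int\varphi\,dA .
\end{equation}
Let $\hat P$ be the characteristic polynomial of a normalized block of length $L$, and let $\hat\nu_m$ be the expectation
under $\PP_m$ of the empirical distribution of its roots. We first compare $\hat P$ with $U_L$ by freezing one
coefficient at a time. By (\ref{2.3}), (\ref{2.6}) and (\ref{2.7}), replacing $\hat a_j$ by $0$ changes
$\E\log|\hat P(z)|$ by
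$$\E\log_+\frac{|\hat a_j|}{|z-W|}\le\frac{\E|\hat a_j|}{|z|},$$
where $W$ is rotation invariant and independent of $\hat a_j$. By (\ref{2.2}) and (\ref{2.6}), replacing an off-diagonal
product $\hat w$ by $\hat w/|\hat w|$ changes it by at most $\E\bigl|\log|\hat w|\bigr|=O(n^{-1/2})$. Thus
\begin{equation}\label{3.11}
\bigl|\E_m\log|\hat P(z)|-\E\log|U_L(z)|\bigr|\le CLn^{-\min(\alpha,1)/2},
\end{equation}
uniformly for $z$ in compact subsets of $\C\setminus\{0\}$.

Define $H_n(y)=(2\pi)^{-1}\int_0^{2\pi}\varphi_n(e^{y+i\phi})\,d\phi$. This function is supported in
$|y-\log r_0|\le Cn^{-1/2}$ and satisfies $|H_n|\le Cn^{-1/2}$ and $|H_n'|\le C$. Moreover,
$$\sigma_n:=\frac{2n}\alpha\int H_n(y)\,dy\longrightarrow\sigma:=\frac1{\pi\alpha r_0^2}\int\varphi\,dA .$$
Rotation invariance gives
$$\E\,\Xi_{I_k}=L\int H_n\bigl(\log|\zeta|+\log t_{m_k}\bigr)\,\hat\nu_{m_k}(d\zeta).$$
Let $g\ge0$ be smooth with compact support in $(s_0/2,2)$. Put $Q=L\ell^2$ and $g_q(s)=g(s)\chi(Qs-q)$, where
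$\chi\ge0$ is smooth, supported in $(-1,1)$, and $\sum_{q\in\mathbb Z}\chi(\cdot-q)=1$. Only $O(Q)$ of the functions
$g_q$ are non-zero. For each of them choose an integer $m(q)\in[s_0n/2,2n]$ with $|m(q)-qn/Q|\le n/Q$. By (\ref{3.6}),
up to a factor $1+o(1)$ and a negligible term,
\begin{equation}\label{3.12}
\sum_{k\in\mathbb Z}g_q\Bigl(\frac{m_k}n\Bigr)\E\,\Xi_{I_k}=
\int L\sum_{k\in\mathbb Z}g_q\Bigl(\frac{m_k}n\Bigr)H_n\Bigl(\log|\zeta|+\frac\alpha2\log\frac{m_k}n\Bigr)\,
\hat\nu_{m(q)}(d\zeta).
\end{equation}
The inner sum is a Riemann sum with step $L/n$ for a function of $s$ with total variation $O(n^{-1/2})$. On the support
of this function $s=s(\zeta)+O(n^{-1/2})$, where $s(\zeta)=(r_0/|\zeta|)^{2/\alpha}$. The substitution
$y=\log|\zeta|+\frac\alpha2\log s$ therefore shows that the integrand in (\ref{3.12}) equals
$$\sigma_n\psi_q(\zeta)+O(Qn^{-1/2}),\qquad\psi_q(\zeta)=s(\zeta)\,g_q(s(\zeta)),$$
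uniformly in $\zeta$. The functions $\psi_q$ are supported in a fixed annulus, and $|\Delta\psi_q|\le CQ^2$. By
(\ref{3.1}) and (\ref{3.11}),
$$\int\psi_q\,d\hat\nu_{m(q)}=\int\psi_q\,d\nu_L+O\bigl(Q^2n^{-\min(\alpha,1)/2}\bigr).$$
We sum over $q$. As $Q$ is of the order of a power of $\log n$ and $\nu_L\to\nu$, we obtain
$$\sum_{k\in\mathbb Z}g\Bigl(\frac{m_k}n\Bigr)\E\,\Xi_{I_k}\longrightarrow\sigma\int s(\zeta)\,g(s(\zeta))\,\nu(d\zeta).$$
Now approximate the indicator function of $[s_0,1]$ by such functions $g$ from above and from below. The measure $\nu$
gives no mass to circles, and $s(\zeta)>s_0$ for $|\zeta|\le2$. The left hand side of (\ref{3.10}) therefore converges to
$\sigma\int_{r_0}^\infty(r_0/x)^{2/\alpha}dF(x)$, which is $f(z_0)\int\varphi\,dA$ by (\ref{3.2}).

\medskip

{\it Step 4: conclusion.} By Steps 1 and 2, $\Xi_{[1,n]}-\sum_{k=1}^K\Xi_{I_k}$ tends to zero in probability. The
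variables $\Xi_{I_k}$ are independent. Put $p_k=\E(1-e^{-\Xi_{I_k}(\varphi)})$. By (\ref{3.7}) we have
$\max_kp_k\le CLn^{-1/2}$. Furthermore,
$$\bigl|p_k-\E\,\Xi_{I_k}(1-e^{-\varphi})\bigr|\le\E\bigl[\mathcal N_{I_k}1\{\mathcal N_{I_k}\ge2\}\bigr].$$
Using (\ref{3.9}), and (\ref{3.10}) for the function $1-e^{-\varphi}$, we get
$\sum_kp_k\to f(z_0)\int(1-e^{-\varphi})\,dA$. Hence $\prod_k(1-p_k)$ converges to the right hand side of (\ref{3.4}).
\hfill$\Box$

\bigskip

{\bf Proof of Lemma A.2.} As in the Hermitian arguments of Bourgain (2014) and Klopp (2014), we show that two close roots
force a resonance between two independent pieces. In place of the orthogonality of eigenvectors we use a bound for the
residues of the functions $G_j^I$.

By (\ref{2.5}) the roots of all $P_I$, $I\subset[1,L]$, lie in $|z|<4$. They are almost surely simple. Indeed, for fixed
$a_j$ the discriminant of $P_I$ is a polynomial in the $w_j$. It does not vanish if all $w_j$ equal the same large
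number, because then $P_I$ is close, after rescaling, to a Chebyshev polynomial. It is therefore non-zero almost
everywhere on each product of circles.

For $j,j+1\in I$ write (\ref{2.2}) as $P_I=A-w_jB$ and put
$$\Phi_j^I=\frac{w_jB}{P_I}=\sum_{\lambda}\frac{c_j^I(\lambda)}{z-\lambda},\qquad
c^I_j(\lambda)=\frac{w_jB(\lambda)}{P_I'(\lambda)},$$
where $\lambda$ runs through the roots of $P_I$. Implicit differentiation gives
$|c_j^I(\lambda)|=|\partial\lambda/\partial\theta_j|$. Fix all variables except $\theta_j$. Almost surely the roots are
then simple for all but finitely many $\theta_j$. They lie on the lemniscate $|A|^2=|w_j|^2|B|^2$, and a point with
$B(\lambda)\ne0$ is a root for at most one value of $\theta_j$. Roots with $B(\lambda)=0$ have $c_j^I(\lambda)=0$. Since
$\deg A>\deg B$, every line meets the lemniscate in at most $2L$ points. Counting the intersections with vertical and
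with horizontal lines through the square $[-4,4]^2$, we obtain
$$\int_0^{2\pi}\sum_\lambda\Bigl|\frac{\partial\lambda}{\partial\theta_j}\Bigr|\,d\theta_j\le2\cdot8\cdot2L .$$
Consequently the variable $\Sigma=1+\sum_{I,j,\lambda}|c_j^I(\lambda)|$ satisfies $\E\Sigma\le7L^4$.

Formula (\ref{2.3}) can be written as $(z-a_j)G_j^I=1+\Phi^I_{j-1}+\Phi^I_j$, where undefined terms are omitted. For
$|z|\ge r_1/2$ and for roots $\lambda$ of $P_I$ with $|\lambda|\ge r_1$ it follows that
\begin{equation}\label{3.13}
|G_j^I(z)|\le\frac4{r_1}\Bigl(1+\frac\Sigma{\mathrm{dist}(z,P_I^{-1}(0))}\Bigr),\qquad
\bigl|\mathrm{Res}_\lambda G_j^I\bigr|\le\frac{4\Sigma}{r_1}.
\end{equation}

Put $\eta=\eps^{1/5}$. By enlarging $C$ we may assume that $\eta\le r_1/2$ and $\eps\le\eta/4$. Let $\mathcal A$ be the
event that for some $j$ there are roots $x$ of $P_{[1,j]}$ and $x'$ of $P_{[j+1,L]}$ with $|x|\ge r_1/2$ and
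$|x-x'|\le2\eta$. These two polynomials are independent, and the roots of the second are rotation invariant in law. By
(\ref{2.7}), $\PP(\mathcal A)\le4L^3\eta/r_1$.

Suppose that $\mathcal A$ does not occur and that $\lambda\ne\lambda'$ are roots as in the lemma. Let $j$ be the smallest
index for which $P_{[1,j]}$ has a root in the disc $|z-\lambda|<\eta$. Then neither $P_{[1,j-1]}$ nor $P_{[j+1,L]}$ has a
root in this disc. The function
$$\Theta=\frac1{G_j^{[1,L]}}=z-a_j-w_{j-1}G_{j-1}^{[1,j-1]}-w_jG_{j+1}^{[j+1,L]}$$
is thus holomorphic there and vanishes at $\lambda$ and $\lambda'$. By (\ref{3.13}) it is bounded by $C\Sigma/\eta$ for
$|z-\lambda|\le\eta/2$. Cauchy's estimate gives $|\Theta''|\le C\Sigma/\eta^3$ for $|z-\lambda|\le\eta/4$, and so
$|\Theta'(\lambda)|\le C\Sigma\eps/\eta^3$. On the other hand $1/\Theta'(\lambda)$ is the residue of $G_j^{[1,L]}$ at
$\lambda$, so that $|\Theta'(\lambda)|\ge r_1/(4\Sigma)$. Together these inequalities give $\Sigma\ge c\eps^{-1/5}$. By
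Markov's inequality this has probability at most $CL^4\eps^{1/5}$. \hfill$\Box$

\section{Examples}

For the general and the symmetric ensemble we have $\alpha=1$, and the limiting density is
\begin{equation}\label{4.1}
f(z)=\frac1\pi\int_{|z|}^\infty\frac{dF(x)}{x^2}
\end{equation}
for every $\beta>0$ and at zero temperature. This would be a logarithmic law if $\nu$ were uniform on a disc. However,
there is no disc outside of which $f$ vanishes and inside of which $f(z)=c_1-c_2\log|z|$. By Theorem 3.1 such a disc would
have radius $2$ and $f$ would vanish on its boundary. This leaves only $f(z)=(4\pi)^{-1}\log(4/|z|^2)$, for which
$\int\log|z|\,f\,dA=\log2-1$. But (\ref{2.10}) gives
$$\int\log|z|\,f(z)\,dA=\tfrac12\E\log S+\int\log|\zeta|\,\nu(d\zeta)=-\tfrac12 .$$
The logarithmic law is therefore not the limit, under any normalization of the matrix.

The density does have a logarithmic singularity at the origin. To determine it we show that
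\begin{equation}\label{4.2}
F(r)\sim\frac{r^2}\pi\qquad(r\to0),
\end{equation}
using a weak disorder expansion of the kind introduced by Derrida and Gardner (1984). By (\ref{2.7}) we may replace
$|U_k(r)|$ in (\ref{2.13}) by the norm of $(U_k(r),U_{k-1}(r))$. Hence $\gamma(r)$ is the mean of (\ref{2.14}) under the
stationary law $\pi_r$. With $\xi$ as in (\ref{2.14}) and $v=2\xi-1\in[-1,1]$, Taylor's formula gives
$$\gamma(r)=\frac{r^2}8\int(1+v)^2\,d\pi_r+O(r^4).$$
One step of the chain replaces $\xi$ by $\xi'$, where
$$1-\xi'=\frac\xi{1+r^2\xi-2r\sqrt{\xi(1-\xi)}\cos\theta}.$$
Thus $v'=2\xi'-1=-v+O(r)$, and for every even polynomial $\psi$ we have, uniformly in $v$,
$$\E\psi(v')=\psi(v)+\frac{r^2}4(1+v)^2\frac d{dv}\Bigl((1-v^2)\frac{d\psi}{dv}\Bigr)+O(r^3).$$
Let $\pi_0$ be a limit point, as $r\to0$, of the stationary laws of $v$. It is symmetric. Taking for $\psi$ the Legendre
polynomials of even degree, we find that the measure $(1+v^2)\pi_0(dv)$ annihilates all Legendre polynomials of positive
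degree. It is thus a multiple of Lebesgue measure, that is $\pi_0(dv)=2\,dv/(\pi(1+v^2))$. It follows that
$\gamma(r)\sim r^2/(2\pi)$. Since $\gamma(r)=\int_0^rF(x)\,dx/x$ by (\ref{2.10}), and $F$ is monotone, (\ref{4.2}) is
proved. Integration by parts in (\ref{4.1}) now yields
$$f(z)\sim\frac2{\pi^2}\log\frac1{|z|}\qquad(z\to0).$$

For the Mezzadri--Taylor ensemble we have $\alpha=1/2$. In this case the density is bounded, and (\ref{4.2}) gives
$$f(z)=\frac{2|z|^2}\pi\int_{|z|}^\infty\frac{dF(x)}{x^4}\longrightarrow\frac2{\pi^2}\qquad(z\to0).$$

Finally, Theorem 3.2 shows for all three ensembles, every $\beta>0$, $x>0$ and $0<|z_0|<2$ that
$$\lim_{n\to\infty}\PP\Bigl(\min_j|\lambda_j-z_0|>\frac x{\sqrt n}\Bigr)=\exp\bigl(-\pi f(z_0)x^2\bigr).$$
In spite of the factor $\prod_{i<j}|\lambda_i-\lambda_j|^\beta$ in the joint density, no repulsion remains on the scale
of the mean spacing.

\section*{References}

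G.\ Akemann, F.\ Mezzadri, P.\ P\"a{\ss}ler and H.\ Taylor (2025). Logarithmic spectral distribution of a non-Hermitian
$\beta$-ensemble. Preprint.

\smallskip

J.\ Bourgain (2014). On eigenvalue spacings for the 1-D Anderson model with singular site distribution. In: Geometric
Aspects of Functional Analysis, Lecture Notes in Math.\ 2116, Springer, 71-83.

\smallskip

B.\ Derrida and E.\ Gardner (1984). Lyapounov exponent of the one dimensional Anderson model: weak disorder expansions.
J.\ Physique 45, 1283-1295.

\smallskip

H.\ Dette and B.\ Reuther (2010). Random block matrices and matrix orthogonal polynomials. J.\ Theoret.\ Probab.\ 23,
378-400.

\smallskip

I.\ Dumitriu and A.\ Edelman (2002). Matrix models for beta ensembles. J.\ Math.\ Phys.\ 43, 5830-5847.

\smallskip

J.\ Feinberg and A.\ Zee (1999). Non-Hermitian localization and delocalization. Phys.\ Rev.\ E 59, 6433-6443.

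\smallskip

H.\ Furstenberg (1963). Noncommuting random products. Trans.\ Amer.\ Math.\ Soc.\ 108, 377-428.

\smallskip

I.Ya.\ Goldsheid and B.A.\ Khoruzhenko (2005). The Thouless formula for random non-Hermitian Jacobi matrices.
Israel J.\ Math.\ 148, 331-346.

\smallskip

M.\ Goldstein and W.\ Schlag (2001). H\"older continuity of the integrated density of states for quasi-periodic
Schr\"odinger equations and averages of shifts of subharmonic functions. Ann.\ of Math.\ 154, 155-203.

\smallskip

Y.\ Han (2026). Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices. arXiv:2612.04018.

\smallskip

F.\ Klopp (2014). Inverse tunneling estimates and applications to the study of spectral statistics of random operators
on the real line. J.\ Reine Angew.\ Math.\ 690, 79-113.

\smallskip

A.B.J.\ Kuijlaars and W.\ Van Assche (1999). The asymptotic zero distribution of orthogonal polynomials with varying
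recurrence coefficients. J.\ Approx.\ Theory 99, 167-197.

\smallskip

F.\ Mezzadri and H.\ Taylor (2025). A matrix model of a non-Hermitian $\beta$-ensemble. Random Matrices Theory Appl.\ 14.

\smallskip

N.\ Minami (1996). Local fluctuation of the spectrum of a multidimensional Anderson tight binding model.
Comm.\ Math.\ Phys.\ 177, 709-725.

\smallskip

S.A.\ Molchanov (1981). The local structure of the spectrum of the one-dimensional Schr\"odinger operator.
Comm.\ Math.\ Phys.\ 78, 429-446.

\smallskip

P.\ P\"a{\ss}ler (2026). Non-Hermitian random matrices: study of beta-ensembles and symmetry classes. arXiv:2611.40872.

\end{document}
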